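\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\vex}{\operatorname{vex}}
\newcommand{\mis}{\overline{\operatorname{vex}}}

\begin{document}
\title{A solution to the Gerbner--Patk\'os problem on non-bipartite subgraphs of the Kneser cube}
\author{Claude}
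\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    For a graph $G$, let $\vex(n,G)$ be the largest size of a family $\F\subseteq2^{[n]}$ whose disjointness graph contains no copy of $G$.
    Gerbner and Patk\'os asked for the order of magnitude of $2^n-\vex(n,G)$ and found it for odd cycles.
    We show that for every non-bipartite $G$,
    \[
        2^n-\vex(n,G)=\Theta\left(\binom{n}{\lfloor n/\chi_f(G)\rfloor}\right),
    \]
    where $\chi_f$ is the fractional chromatic number.
    We also prove an Erd\H{o}s--Stone-type theorem: replacing $K_s$ by a large blow-up divides this quantity by $s-1$, asymptotically.
    Finally, we extend Kleitman's theorem for large $n$ from cliques to all complete multipartite graphs with at least three parts.
    The answer is explicit when some part has at most two vertices, and otherwise involves one packing number.
\end{abstract}

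\section{Introduction}\label{sec:intro}

Throughout, $[n]\coloneqq\{1,\ldots,n\}$, and subsets of $2^{[n]}$ are called \emph{families}.
The symbols $\binom{[n]}{k}$ and $\binom{[n]}{\ge k}$ stand for the families of sets of size $k$ and of size at least $k$.
We put $\binom n{\ge k}\coloneqq\sum_{i\ge k}\binom ni$ and define $\binom n{\le k}$ likewise.
The \emph{Kneser cube} is the graph on $2^{[n]}$ in which two distinct sets are adjacent when they are disjoint.
Its subgraph induced on $\binom{[n]}k$ is the Kneser graph $K(n,k)$.
A family is \emph{$G$-free} if it spans no copy of the graph $G$ in the Kneser cube; copies need not be induced.
Define
\[
    \vex(n,G)\coloneqq\max\{|\F|:\F\subseteq2^{[n]}\text{ is $G$-free}\},
    \qquad
    \mis(n,G)\coloneqq2^n-\vex(n,G).
\]

The study of this function begins with the equality $\vex(n,K_2)=2^{n-1}$ of Erd\H{o}s, Ko and Rado \cite{EKR}.
The case $G=K_s$ is the Erd\H{o}s--Kleitman matching problem.
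Kleitman \cite{Kleitman} solved it for $n\equiv0,-1\pmod s$; in particular,
\begin{equation}\label{eq:kleitman}
    \vex(sm-1,K_s)=\binom{sm-1}{\ge m}.
\end{equation}
Quinn \cite{Quinn} (for $s=3$) and Frankl and Kupavskii \cite{FK17,FK19} added the class $n\equiv-2\pmod s$.
There has been much recent progress for large $s$; see \cite{ChiWang,ChiWangMissing,KS,Large}.

Among other forbidden graphs, stars were treated by Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS}, and complete bipartite graphs by Katona and Nagy \cite{KatonaNagy}.
Alishahi and Taherkhani \cite{AT} studied the uniform analogue for arbitrary $G$.
Gerbner and Patk\'os \cite{GP} took up arbitrary $G$ in the Kneser cube.
They proved that $\vex(n,G)-2^{n-1}=\Theta\bigl(\binom n{\lfloor n/2\rfloor}\bigr)$ for every bipartite $G$ with a vertex of degree at least two.
For non-bipartite $G$, almost all sets can be kept, and their question takes the following form.

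\begin{problem}[Gerbner and Patk\'os \cite{GP}]\label{prob}
    For a fixed non-bipartite graph $G$, determine the order of magnitude of $\mis(n,G)$.
\end{problem}

They gave a general upper bound and showed that it has the right order for odd cycles.

\begin{theorem}[Gerbner and Patk\'os \cite{GP}]\label{thm:GP}
    If the shortest odd cycle of $G$ has length $2k+1$, then $\mis(n,G)\le\binom n{\le\lfloor kn/(2k+1)\rfloor}$.
    Moreover, $\mis(n,C_{2k+1})=\Theta_k\bigl(\binom n{\le\lfloor kn/(2k+1)\rfloor}\bigr)$.
\end{theorem}

Our first result solves Problem~\ref{prob}.
An \emph{$(a:b)$-colouring} of $G$ assigns $b$-subsets of $[a]$ to the vertices so that adjacent vertices receive disjoint sets.
The \emph{fractional chromatic number} $\chi_f(G)$ is the least ratio $a/b$ for which such a colouring exists.
This minimum is attained, and it exceeds $2$ when $G$ is not bipartite \cite{SU}.
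Let $m(n,G)$ be the largest $m$ such that $K(n,m)$ contains a copy of $G$.

\begin{theorem}\label{thm:main}
    Let $G$ be a fixed non-bipartite graph with $v$ vertices.
    Then $m(n,G)=n/\chi_f(G)-O(1)$, and for all sufficiently large $n$,
    \[
        \frac{1-o(1)}{v}\binom n{\le m(n,G)}\le\mis(n,G)\le\binom n{\le m(n,G)}.
    \]
    In particular, $\mis(n,G)=\Theta\bigl(\binom n{\lfloor n/\chi_f(G)\rfloor}\bigr)$.
\end{theorem}

Thus the upper bound in Theorem~\ref{thm:GP} is too large by an exponential factor unless $\chi_f(G)=2+1/k$.

We next look at the leading constant.
The \emph{blow-up} $H(t)$ is obtained from a graph $H$ by replacing each vertex with $t$ independent copies.
Blowing up does not change $\chi_f$.
For cliques, it costs one layer of the Boolean lattice, asymptotically.

\begin{theorem}\label{thm:blowup}
    \begin{enumerate}
        \item For every fixed non-bipartite graph $H$ and every fixed $t\ge1$,              \[
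                  \mis(n,H(t))\ge\frac{1-o(1)}{\chi_f(H)-1}\,\mis(n,H).
              \]
        \item For all $s\ge3$ and $\eps>0$, there is $t_0$ with the following property.
              If $G$ is a fixed $s$-chromatic graph containing $K_s(t_0)$, then for all sufficiently large $n$,
              \[
                  \frac{1-\eps}{s-1}\,\mis(n,K_s)\le\mis(n,G)\le\frac{1+\eps}{s-1}\,\mis(n,K_s).
              \]
    \end{enumerate}
\end{theorem}

The second statement holds in every residue class of $n$, including those in which $\mis(n,K_s)$ is unknown.
For $s=3$, the results quoted above make it explicit for all large $n$.

Our last theorem is an exact version of \eqref{eq:kleitman} for complete multipartite graphs.
For $r\ge1$, let $D(n,m,r)$ be the largest size of a family of subsets of $[n]$, each of size less than $m$, such that no $m$-set contains more than $r$ of them.
For $r\le0$, put $D(n,m,r)\coloneqq0$.

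\begin{theorem}\label{thm:exact}
    Fix $s\ge3$ and $1\le t_1\le\cdots\le t_s$.
    Let $G=K_{t_1,\ldots,t_s}$, and let $\sigma$ be the number of indices $i$ with $t_i\ge2$.
    If $n=sm+\sigma-1$ and $m$ is sufficiently large, then
    \[
        \vex(n,G)=\binom n{\ge m}+D(n,m,t_1-2).
    \]
    If $t_1\le2$, then $\binom{[n]}{\ge m}$ is the only extremal family.
    If $t_1\ge3$, then $D(n,m,t_1-2)=\Theta\bigl(\frac1n\binom nm\bigr)$.
\end{theorem}

For instance, $\vex(3m+2,K_{2,2,2})=\binom{3m+2}{\ge m}$ for large $m$.
We do not determine the leading constant of $\mis(n,G)$ for every $G$; the cycle $C_5$ is one case that we leave open.

The proofs adapt the layer-by-layer comparison that Chi and Wang \cite{ChiWang} used for the Erd\H{o}s--Kleitman problem.
A family is compared with a canonical one, and its surplus of small sets is charged to the larger sets that it misses.
The charge comes from completing small sets to a forbidden configuration, which a missing set must then block.
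Averaging over random partitions, with leftover elements handed to the failing parts, goes back to Kleitman \cite{Kleitman}; see also \cite[Section~2.1]{FK17}.
Two further ingredients are needed here.
We replace each part of the forbidden graph by the union of its sets, and we use small-set expansion to show that the blocking sets greatly outnumber the small sets charged to them.

Section~\ref{sec:lems} contains the tools, and Section~\ref{sec:comparison} prepares the comparison between layers.
Theorems~\ref{thm:main}, \ref{thm:blowup} and~\ref{thm:exact} are proved in Sections~\ref{sec:main}, \ref{sec:blowup} and~\ref{sec:exact}, respectively.

\section{Definitions and lemmas}\label{sec:lems}

All graphs are fixed, $n$ tends to infinity, and implicit constants may depend on the graphs.
The \emph{density} of $\A\subseteq\binom{[n]}k$ is $|\A|/\binom nk$.
Random sets and partitions are always uniform subject to their stated sizes.
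For a real number $\rho>2$ and an integer $1\le k\le(n+1)/\rho$, we have
\begin{equation}\label{eq:ratio}
    \binom n{k-1}\le\frac1{\rho-1}\binom nk,
    \qquad
    \binom n{\le k}\le\frac{\rho-1}{\rho-2}\binom nk.
\end{equation}

An \emph{up-set} is a family closed under taking supersets.
By double counting, the densities of the layers of an up-set are nondecreasing.
A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member.
We use two standard results.

\begin{lemma}[see Frankl \cite{Frankl}]\label{lem:shift}
    Some $K_s$-free family of size $\vex(n,K_s)$ is a shifted up-set.
\end{lemma}

Let $V_0,V_1,\ldots$ be the eigenspaces of the Johnson scheme on $\binom{[n]}b$, so that $V_0\oplus\cdots\oplus V_d$ is the space of functions of degree at most $d$.
For $a+b\le n$ and a function $f$ on $\binom{[n]}b$, define $Kf$ on $\binom{[n]}a$ by letting $Kf(A)$ be the average of $f$ over the $b$-sets disjoint from $A$.
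Norms are taken with respect to uniform probability measures, and $(x)_j\coloneqq x(x-1)\cdots(x-j+1)$.

\begin{lemma}\label{lem:slice}
    \begin{enumerate}
        \item (See \cite[Chapter~6]{GM}.) For $j\le a$, the operator $K^*K$ acts on $V_j$ as multiplication by
              $\frac{(a)_j(b)_j}{(n-a)_j(n-b)_j}$. It vanishes on $V_j$ for $j>a$.
        \item (Lee and Yau \cite{LeeYau}; see \cite{FKMW}.) For all $d$ and $\delta>0$, there is $C$ such that $\|g\|_4\le C\|g\|_2$ whenever $\delta n\le b\le(1-\delta)n$ and $g\in V_0\oplus\cdots\oplus V_d$.
    \end{enumerate}
\end{lemma}

We need the following form of small-set expansion.

\begin{corollary}\label{cor:expansion}
    For all $\delta,\kappa,\eps>0$, there is $\gamma>0$ such that the following holds.
    Suppose that $b\ge\delta n$ and $a+b\le(1-\delta)n$, and let $\B\subseteq\binom{[n]}b$ have density $y\le\gamma$.
    Then the $a$-sets $A$ with $K\mathbf 1_{\B}(A)\ge\kappa$ have density at most $\eps y$.
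\end{corollary}

\begin{proof}
    Put $f=\mathbf 1_{\B}$, and let $g$ be its projection to $V_0\oplus\cdots\oplus V_d$.
    By H\"older's inequality and Lemma~\ref{lem:slice},
    \[
        \|g\|_2^2=\langle f,g\rangle\le\|f\|_{4/3}\|g\|_4\le Cy^{3/4}\|g\|_2.
    \]
    Both $a/(n-b)$ and $b/(n-a)$ are at most $1-\delta$, so the eigenvalue of $K^*K$ on $V_j$ is at most $(1-\delta)^{2j}$.
    Hence
    \[
        \|Kf\|_2^2\le C^2y^{3/2}+(1-\delta)^{2d}y.
    \]
    Choose first $d$ and then $\gamma$ so that the right-hand side is at most $\kappa^2\eps y$.
    Markov's inequality finishes the proof.
\end{proof}

The next two lemmas allow us to enlarge or shrink sets.

\begin{lemma}\label{lem:up}
    Let $\F$ be $G$-free, and let $F\subseteq F'$ with $F\in\F$ and $F'\notin\F$.
    Then $(\F\setminus\{F\})\cup\{F'\}$ is $G$-free.
    Repeating such replacements turns $\F$ into a $G$-free up-set of the same size.
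\end{lemma}

\begin{proof}
    A copy of $G$ in the new family would use $F'$, and substituting $F$ for $F'$ would give a copy in $\F$.
    Each replacement increases the sum of the sizes of the members, so the process stops.
\end{proof}

\begin{lemma}\label{lem:shrink}
    Let $G$ have $v$ vertices, and let $k\ge v$.
    If $\binom{[n]}{\ge k}$ is not $G$-free, then $K(n,k)$ contains a copy of $G$.
\end{lemma}

\begin{proof}
    Take a copy of $G$ in $\binom{[n]}{\ge k}$.
    Each of its sets of size greater than $k$ has more than $v$ subsets of size $k$.
    We may therefore replace these sets one at a time by $k$-subsets, keeping all $v$ sets distinct.
    Disjointness is preserved.
\end{proof}

Our last tool is a version of the blocker lemma of \cite{ChiWang} for an arbitrary graph.

\begin{lemma}\label{lem:blocker}
    Let $G$ have $v$ vertices, and suppose that $K(n,k)$ contains a copy of $G$.
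    Then every $G$-free family misses at least $\frac1v\binom nk$ sets of size $k$.
\end{lemma}

\begin{proof}
    Apply a random permutation of $[n]$ to the copy.
    At least one of the $v$ resulting sets is missing from the family, and each of them is uniform in $\binom{[n]}k$.
    Now take expectations.
\end{proof}

\section{Comparison setup}\label{sec:comparison}

Given $\F\subseteq2^{[n]}$, write $\Y\coloneqq2^{[n]}\setminus\F$ for its family of \emph{missing} sets.
Subscripts denote layers, as in $\F_k$, $\F_{<m}$ and $\Y_{\ge m}$.
Let $y(k)$ be the density of $\Y_k$.
The comparison with the canonical family $\binom{[n]}{\ge m}$ is expressed by
\begin{equation}\label{eq:compare}
    |\F|-\binom n{\ge m}=|\F_{<m}|-|\Y_{\ge m}|.
\end{equation}

A part of size $r$ in a forbidden graph will be represented by a single set containing $r$ members of $\F$.
Accordingly, define the up-set
\[
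    \F^{[r]}\coloneqq\{C\subseteq[n]:C\text{ contains at least $r$ members of }\F\}.
\]
The following lemma says that passing from $\F$ to $\F^{[r]}$ costs essentially one layer at most.

\begin{lemma}\label{lem:container}
    Let $k\ge r$.
    If $|C|=k+1$ and $C\notin\F^{[r]}$, then at least $k+2-r$ of the $k$-subsets of $C$ lie in $\Y$.
    Consequently, the $(k+1)$-sets outside $\F^{[r]}$ have density at most $\frac{k+1}{k+2-r}\,y(k)$.
\end{lemma}

\begin{proof}
    At most $r-1$ of the $k+1$ subsets of $C$ of size $k$ belong to $\F$.
    For the second assertion, choose a random $k$-subset of a random $(k+1)$-set.
\end{proof}

We also use deficits, as in \cite{ChiWang}.
They show that a $K_s$-free family may keep all large sets once it gives up the very small ones.

\begin{lemma}\label{lem:truncate}
    Let $m=\lfloor n/s\rfloor$ and $L\ge1$.
    If $\G\subseteq2^{[n]}$ is $K_s$-free, then so is
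    \[
        \G'\coloneqq\{A\in\G:|A|>m-L\}\cup\binom{[n]}{\ge m+sL}.
    \]
\end{lemma}

\begin{proof}
    Call $m-|A|$ the \emph{deficit} of $A$.
    Any $s$ pairwise disjoint sets have total deficit at least $sm-n>-s$.
    If they all lie in $\G'$, then each has deficit at most $L-1$.
    One of them lies outside $\G$, and so has deficit at most $-sL$.
    Their total deficit is then at most $(s-1)(L-1)-sL\le-s$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $m=m(n,G)$ and $\rho=\chi_f(G)$.
A copy of $G$ in $K(n,m)$ is an $(n:m)$-colouring, so $m\le n/\rho$.
Conversely, fix an $(a:b)$-colouring with $a/b=\rho$, and put $q=\lfloor(n-v)/a\rfloor$.
Replace the $a$ colours by disjoint blocks of $q$ elements, and give each vertex one further element of its own.
We obtain $v$ distinct sets of size $bq+1$ that form a copy of $G$.
Hence $m\ge bq+1=n/\rho-O(1)$.

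Take $n$ large enough that $m\ge v$.
By Lemma~\ref{lem:shrink} and the maximality of $m$, the family $\binom{[n]}{\ge m+1}$ is $G$-free.
This gives the upper bound.

For the lower bound, Lemma~\ref{lem:shrink} shows that $K(n,k)$ contains $G$ whenever $v\le k\le m$.
By Lemma~\ref{lem:blocker},
\[
    \mis(n,G)\ge\frac1v\sum_{k=v}^m\binom nk=\frac{1-o(1)}v\binom n{\le m}.
\]
Finally, \eqref{eq:ratio} and $m=n/\rho-O(1)$ give $\binom n{\le m}=\Theta\bigl(\binom n{\lfloor n/\rho\rfloor}\bigr)$.
\qed

\section{Proof of Theorem~\ref{thm:blowup}}\label{sec:blowup}

\subsection{The lower bounds}

Let $\F$ be $H(t)$-free.
Put $r=t|V(H)|$ and $\rho=\chi_f(H)$.
Then $\F^{[r]}$ is $H$-free.
Indeed, given a copy of $H$ in $\F^{[r]}$, we could greedily choose $t$ members of $\F$ inside each of its sets, all $r$ of them distinct, and obtain a copy of $H(t)$.
Thus $\Z\coloneqq2^{[n]}\setminus\F^{[r]}$ satisfies $|\Z|\ge\mis(n,H)$.

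Put $k_0=\lfloor n/\rho-\sqrt n\rfloor$.
By \eqref{eq:ratio} and Theorem~\ref{thm:main}, we have $\binom n{\le k_0}=o(\mis(n,H))$.
For $k\ge k_0$, Lemma~\ref{lem:container} gives
\[
    |\Z_{k+1}|\le\frac{n-k}{k+2-r}\,|\Y_k|\le(\rho-1+o(1))|\Y_k|,
\]
uniformly in $k$.
Summing over $k$ yields $(1-o(1))\mis(n,H)\le(\rho-1+o(1))|\Y|$.
This proves the first statement.

An $s$-chromatic graph $G$ is a subgraph of $K_s(t)$ for some $t$.
Hence $\mis(n,G)\ge\mis(n,K_s(t))$, and the lower bound in the second statement follows from $\chi_f(K_s)=s$.

\subsection{The upper bound}

Put $\lambda=s-1$, $m=\lfloor n/s\rfloor$ and $M=\mis(n,K_s)$.
By Theorem~\ref{thm:main} and \eqref{eq:ratio}, we can fix $L=L(s,\eps)$ so that $\binom n{\le m-L}\le\eps M/2$ for all large $n$.
Put $k=m+sL$.
There is also a constant $Q=Q(s,\eps)$ with $\binom n{\le k}\le QM$.

Let $\G$ be the family given by Lemma~\ref{lem:shift}, and form $\G'$ as in Lemma~\ref{lem:truncate}.
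Then $\G'$ is a shifted $K_s$-free up-set.
Its complement $\Z\coloneqq2^{[n]}\setminus\G'$ satisfies
\begin{equation}\label{eq:Z}
    |\Z|\le(1+\eps/2)M,\qquad \Z\subseteq\binom{[n]}{\le k}.
\end{equation}
Let $J$ be a constant to be chosen below.
For $n-J<w\le n$, define
\[
    \F(w)\coloneqq\{F\subseteq[n]:F\cup\{x\}\in\G'\text{ for every }x\in[w]\setminus F\}.
\]

\begin{claim}\label{cl:free}
    The family $\F(w)$ is $K_s(2^J)$-free.
\end{claim}

\begin{proof}
    Since $2^J>2^{n-w}$, among any $2^J$ distinct members of $\F(w)$ there are two with different intersections with $[w]$.
    Their union contains $F\cup\{x\}$ for some $F\in\F(w)$ and $x\in[w]\setminus F$, so it lies in $\G'$.
    The unions of the $s$ parts of a copy of $K_s(2^J)$ would therefore be pairwise disjoint nonempty members of $\G'$.
\end{proof}

For $A\subseteq[n]$, let $r_w(A)$ be the number of $x\in[w]$ with $\{x,x+1,\ldots,w\}\subseteq A$.

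\begin{claim}\label{cl:runs}
    We have $2^n-|\F(w)|\le\sum_{A\in\Z}r_w(A)$.
\end{claim}

\begin{proof}
    Let $F\notin\F(w)$, and let $x$ be the largest element of $[w]\setminus F$.
    Since $\G'$ is shifted, the set $A=F\cup\{x\}$ lies in $\Z$.
    Moreover, $\{x,\ldots,w\}\subseteq A$, and the pair $(A,x)$ determines $F$.
\end{proof}

Put $R(A)\coloneqq\frac1J\sum_{w=n-J+1}^nr_w(A)$, and let $B$ be a random $k$-set.
The function $R$ is increasing under inclusion.
Hence the average of $(R-1/\lambda)^+$ over any layer up to $k$ is at most its average over the $k$-th layer.
By \eqref{eq:Z},
\begin{equation}\label{eq:R}
    \sum_{A\in\Z}R(A)\le\frac{(1+\eps/2)M}{\lambda}+QM\cdot\E\bigl(R(B)-1/\lambda\bigr)^+.
\end{equation}

Fix $J$ and let $n\to\infty$.
The indicators of any fixed number of the last elements of $[n]$ converge in law to independent Bernoulli variables with mean $1/s$.
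Also, $\Pp(r_w(B)\ge j)\le(k/n)^j$, so the variables $R(B)$ are uniformly integrable.
The expectation in \eqref{eq:R} therefore converges to $\E(R_J-1/\lambda)^+$.
Here $R_J$ is the average, over $J$ consecutive positions of a two-sided independent Bernoulli sequence with mean $1/s$, of the length of the run of ones ending at that position.
These lengths form a stationary ergodic sequence with mean $\sum_{j\ge1}s^{-j}=1/\lambda$.
By the ergodic theorem, $R_J\to1/\lambda$ in $L^1$ as $J\to\infty$.

We can thus choose $J=J(s,\eps)$ so that the right-hand side of \eqref{eq:R} is at most $(1+\eps)M/\lambda$ for all large $n$.
By Claim~\ref{cl:runs}, some $\F(w)$ misses at most this many sets.
By Claim~\ref{cl:free}, it is $G$-free whenever $G$ contains $K_s(2^J)$.
The theorem follows with $t_0=2^J$.
\qed

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Put $\lambda=s-1$, $t=t_s$ and $D=D(n,m,t_1-2)$.
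Define
\[
    m_i\coloneqq
    \begin{cases}
        m   & \text{if }t_i=1,   \\
        m+1 & \text{if }t_i\ge2,
    \end{cases}
    \qquad\text{so that}\qquad
    \sum_{i=1}^sm_i=n+1.
\]

\subsection{The construction}

Let $\D$ be a family attaining $D$, with $\D=\emptyset$ when $t_1\le2$.
Consider $\binom{[n]}{\ge m}\cup\D$.
A set of size at most $m$ contains at most $\max\{1,t_1-1\}$ members of this family.
If $t_1=1$, then a set of size less than $m$ contains none.
Hence any $t_i$ distinct members have a union of size at least $m_i$.
The unions of the parts of a copy of $G$ would be pairwise disjoint and have total size at least $n+1$.
So the family is $G$-free, and $\vex(n,G)\ge\binom n{\ge m}+D$.

Suppose that $t_1\ge3$.
Every member of $\D$ lies in at least $n-m+1$ sets of size $m$, so $D\le(t_1-2)\binom nm/(n-m+1)$.
Conversely, following Graham and Sloane \cite{GS}, divide the $(m-1)$-sets into classes according to their sums modulo $n$.
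No $m$-set contains two sets from the same class, so $D\ge\binom n{m-1}/n$.
Thus $D=\Theta\bigl(\frac1n\binom nm\bigr)$.

\subsection{Almost all sets in the critical layer are present}

Let $\F$ be an extremal $G$-free up-set; one exists by Lemma~\ref{lem:up}.
Then $\emptyset\notin\F$, since otherwise $\F=2^{[n]}$.
Put $\G_i\coloneqq\F^{[t_i]}$.
Members of $\F$ lying in disjoint sets are disjoint and distinct.
Therefore
\begin{equation}\label{eq:cross}
    \text{there are no pairwise disjoint sets }C_1\in\G_1,\ \ldots,\ C_s\in\G_s.
\end{equation}
Write
\[
    y_0\coloneqq y(m),\qquad y_1\coloneqq y(m+1),\qquad\alpha_j\coloneqq1-y(m-j),\qquad L\coloneqq s+t.
\]
The densities $\alpha_1,\alpha_2,\ldots$ are nonincreasing.
If $u\in\{-1,0,1\}$ and $C$ is a random set of size $m_i+u$, then
\begin{equation}\label{eq:transfer}
    \Pp(C\notin\G_i)\le(1+O(1/n))\,y(m+u).
\end{equation}
This is immediate for $t_i=1$, when $\G_i=\F$, and follows from Lemma~\ref{lem:container} for $t_i\ge2$.

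The first claim charges the sets of large deficit to the $(m+1)$-th layer.

\begin{claim}\label{cl:deep}
    We have $\alpha_L\le(1+O(1/n))\lambda y_1$.
\end{claim}

\begin{proof}
    Take a random partition of $[n]$ with $|C_1|=m_1-s$ and $|C_i|=m_i+1$ for $i\ge2$.
    By \eqref{eq:cross} and \eqref{eq:transfer},
    \[
        \Pp(C_1\in\G_1)\le\sum_{i=2}^s\Pp(C_i\notin\G_i)\le(1+O(1/n))\lambda y_1.
    \]
    Let $F$ be a random $(m-L)$-subset of $C_1$, so that $|C_1\setminus F|\ge t$.
    If $F\in\F$, then $C_1$ contains at least $2^t\ge t_1$ members of $\F$.
    Hence $\alpha_L\le\Pp(C_1\in\G_1)$.
\end{proof}

The second claim uses Kleitman's way of distributing leftover elements.

\begin{claim}\label{cl:shallow}
    We have $\alpha_1\le(s-2)y_0+y_1+O(1/n)$.
\end{claim}

\begin{proof}
    Take a random partition $[n]=B_1\cup\cdots\cup B_s\cup W$ with $|B_i|=m_i-1$ and $|W|=s-1$.
    Put $I\coloneqq\{i:B_i\notin\G_i\}$ and $N\coloneqq s-|I|$.
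    By \eqref{eq:cross}, we have $N\le s-1$.
    By \eqref{eq:transfer}, we have $\E N\ge s\alpha_1-O(1/n)$.

    Let $u\in\{1,2\}$, and condition on a partition with $u|I|\le s-1$.
    Choose random pairwise disjoint $u$-sets $W_i\subseteq W$ for $i\in I$.
    By \eqref{eq:cross}, some $B_i\cup W_i$ with $i\in I$ lies outside $\G_i$.
    Each $W_i$ is uniform in $\binom Wu$.
    Hence, for this partition,
    \[
        \sum_{i=1}^s\binom{s-1}{u}^{-1}\left|\left\{U\in\binom Wu:B_i\cup U\notin\G_i\right\}\right|\ge1.
    \]
    Averaging over all partitions and using \eqref{eq:transfer}, we obtain
    \[
        \Pp(u|I|\le s-1)\le s\,y_{u-1}+O(1/n).
    \]
    For $u=1$, this event is $N\ge1$.
    For $u=2$, it contains the event $N=s-1$, because $s\ge3$.
    Since
    \[
        N\le(s-2)\mathbf 1_{\{N\ge1\}}+\mathbf 1_{\{N=s-1\}},
    \]
    the claim follows by taking expectations.
\end{proof}

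Put $\eta\coloneqq\lambda^{1-L}$.
As $\lambda\ge2$ and $L\ge4$, we have $\eta\le1/8$ and $\eta\lambda\le1/4$.
By \eqref{eq:ratio} and the two claims,
\[
    \frac{|\F_{<m}|}{\binom nm}
    \le\sum_{j\ge1}\frac{\alpha_j}{\lambda^j}
    \le\frac{(1-\eta)\alpha_1+\eta\alpha_L}{\lambda-1}
    \le(1-\eta)y_0+\frac54y_1+O(1/n).
\]
The last expression is at most $(1-\eta)(y_0+\lambda y_1)+O(1/n)$.
On the other hand,
\begin{equation}\label{eq:missing}
    \frac{|\Y_{\ge m}|}{\binom nm}\ge y_0+\frac{n-m}{m+1}\,y_1=y_0+(\lambda-O(1/n))y_1.
\end{equation}
Since $|\F|\ge\binom n{\ge m}$, the identity \eqref{eq:compare} now forces
\begin{equation}\label{eq:small}
    y_0=O(1/n).
\end{equation}

\subsection{Charging the small sets}

Call a member of $\F_{<m}$ \emph{charged} if it is contained in some $A\in\G_1$ with $|A|=m_1-1$.

\begin{claim}\label{cl:uncharged}
    At most $D$ members of $\F_{<m}$ are uncharged.
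\end{claim}

\begin{proof}
    If $t_1=1$, every member of $\F_{<m}$ extends to an $(m-1)$-set in $\F=\G_1$, and so is charged.
    Let $t_1\ge2$, and let $A$ be an $m$-set containing an uncharged member.
    Then $A\notin\G_1$, while $A\in\F$ because $\F$ is an up-set.
    So $A$ contains at most $t_1-2$ members of $\F_{<m}$.
    This proves the claim; when $t_1=2$, it shows that there is no uncharged member.
\end{proof}

\begin{claim}\label{cl:charged}
    For large $n$, at most $\frac12(y_0+y_1)\binom nm$ sets are charged.
\end{claim}

\begin{proof}
    Let $A\in\G_1$ with $|A|=m_1-1$.
    Take a random partition of $[n]\setminus A$ into sets $C_2,\ldots,C_s$ with $|C_i|=m_i$.
    By \eqref{eq:cross}, there is an index $i$ with $\Pp(C_i\notin\G_i)\ge1/\lambda$.
    Whenever $C_i\notin\G_i$, a proportion $1-O(1/n)$ of its $m$-subsets lie in $\Y$, by Lemma~\ref{lem:container} (or trivially if $t_i=1$).
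    Hence a random $m$-subset of $[n]\setminus A$ lies in $\Y$ with probability at least $1/(2\lambda)$.

    Now let $F$ be a charged set of size $m-j$, where $1\le j<L$, and choose such a set $A\supseteq F$.
    Then $|A\setminus F|\le j$.
    A random $m$-subset of $[n]\setminus F$ avoids $A$ with probability
    \[
        (1-1/\lambda+o(1))^{|A\setminus F|}\ge3^{-L}.
    \]
    Conditioned on avoiding $A$, it is uniform in $\binom{[n]\setminus A}m$.
    So it lies in $\Y$ with probability at least $\kappa\coloneqq3^{-L}/(2\lambda)$.

    By \eqref{eq:small}, Corollary~\ref{cor:expansion} applies for large $n$ with $a=m-j$, $b=m$, $\B=\Y_m$, $\delta=1/(2s)$ and $\eps=1/2$.
    It shows that the charged $(m-j)$-sets have density at most $y_0/2$.
    For $j\ge L$, we bound their density by $\alpha_L$ and use Claim~\ref{cl:deep}.
    By \eqref{eq:ratio}, the number of charged sets is therefore at most
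    \[
        \binom nm\left(\frac{y_0}2\sum_{j=1}^{L-1}\lambda^{-j}+\frac{\eta\alpha_L}{\lambda-1}\right)
        \le\binom nm\left(\frac{y_0}2+\frac{y_1}2\right).\qedhere
    \]
\end{proof}

\subsection{Completion of the proof and equality cases}

By \eqref{eq:compare}, \eqref{eq:missing} and Claims~\ref{cl:uncharged} and~\ref{cl:charged},
\begin{equation}\label{eq:final}
    |\F|\le\binom n{\ge m}+D-\frac12(y_0+y_1)\binom nm.
\end{equation}
Together with the construction, this gives the value of $\vex(n,G)$.

Assume from now on that $t_1\le2$, so that $D=0$.
Since $\F$ is extremal, \eqref{eq:final} gives $y_0=0$.
As $\F$ is an up-set, it contains $\binom{[n]}{\ge m}$ and hence equals it.

Finally, suppose that some extremal family is not an up-set.
The replacements of Lemma~\ref{lem:up} turn it into an extremal up-set, which must be $\binom{[n]}{\ge m}$.
Just before the last replacement, we have a $G$-free family
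\[
    \F'=\left(\binom{[n]}{\ge m}\setminus\{F'\}\right)\cup\{F\}
    \qquad\text{with }|F|<m.
\]
For large $m$, we can partition $[n]$ into sets $C_1,\ldots,C_s$, none equal to $F'$, such that $F\subseteq C_1$, $|C_1|=m_1-1$, and $|C_i|=m_i$ for $i\ge2$.
The set $C_1$ contains $t_1$ members of $\F'$, namely $F$ and, when $t_1=2$, also $C_1$ itself.
For $i\ge2$, either $t_i=1$ and $C_i\in\F'$, or $C_i$ contains at least $m\ge t_i$ members of $\F'$ of size $m$.
These members form a copy of $G$ in $\F'$, a contradiction.
Hence $\binom{[n]}{\ge m}$ is the only extremal family.
\qed

\end{document}
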